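# Minimal observable signatures of thermodynamically stable non-singular black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Non-singular black holes with a de Sitter core, sourced by an anisotropic fluid, have a thermodynamically preferred branch on which deviations from general relativity are expected to be observable. We determine the smallest deviation compatible with thermodynamic stability, for an arbitrary density profile. If the dominant energy condition holds outside the horizon, every static solution with positive specific heat has a shadow radius at least 17% below the Schwarzschild value, and eikonal quasi-normal frequencies with a real part at least 21% above it. If the strong energy condition also holds there, the quality factor is at least 9% higher. For rotating solutions with $J^2<(2\sqrt3-3)M^4$, the shadow lies, at every inclination, inside an explicit Kerr–Newman shadow which is strictly smaller than the Kerr one. We also show that, below the Kerr temperature, Kerr–Newman casts the largest shadow at given mass, spin and temperature. The results extend to any upper limit $w>1/2$ on the ratio of tangential pressure to energy density, which covers the Bardeen and Hayward models. For each $w$, an explicit smooth model with a de Sitter core shows that the bounds are optimal. Without a limit on this ratio, no minimal deviation exists.

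## 1 Introduction

The singularities of general relativity [1] can be removed from black-hole solutions by replacing the central region with a de Sitter (dS) core [2]. Since no accepted microscopic theory fixes the density profile of the core, it is important to know which predictions are independent of it.

Cadoni, Oi and Sanna [3] organized these solutions into a general class, described by a free profile and a length scale $\ell$. They found a phase transition and argued that the thermodynamically preferred black holes have $\ell$ of the order of the Schwarzschild radius, so that they should leave signatures in photon orbits and in quasi-normal modes (QNMs). This conclusion rests on order-of-magnitude estimates and two examples. Later work tested one profile against stellar orbits [4] and computed the axial QNMs of a one-parameter family of profiles [5]. Shadows have also been related to phase transitions within given families of solutions [6].

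Model-independent inequalities have been studied separately [7–12]. Consider a static black hole of mass $M$, with horizon radius $r_H$, photon-sphere radius $r_m$ and shadow radius $b$. Let $\Omega$ and $\lambda$ be the angular velocity and the Lyapunov exponent of the photon orbit. Under suitable energy conditions, one has $r_m\le 3M$ and $b\le3\sqrt3M$ [7, 9, 10], $b\ge \frac{3\sqrt3}{2}r_H$ [11] and $\lambda\le\Omega$ [12]. These results hold for very general matter. However, the Schwarzschild solution saturates all of them, so they allow a stable non-singular black hole to mimic it arbitrarily well.

In this paper we show that stability forces a finite deviation, and we compute its optimal value. The mechanism has two steps. A positive specific heat requires a minimal energy density at the horizon, and an upper limit on the tangential pressure prevents this density from decaying quickly. The second step is a version of the monotonicity behind the no-short-hair theorem [13], and related properties of an effective charge have been used in nonlinear electrodynamics [14]. A comparison with the Reissner–Nordström (RN) solution at fixed electric charge appears in Ref. [9]. Here there is no conserved charge, and the comparison geometry is selected by thermodynamics.

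For static solutions on the preferred branch which obey the dominant energy condition (DEC) outside the horizon, we find, with rounded constants,

$$
r_H\le\sqrt2\,M,\qquad r_m\le 2.270\,M,\qquad 3.035\,r_H\le b\le 4.292\,M,\qquad \lambda\le0.916\,\Omega . \tag{1}
$$

The last inequality also uses the strong energy condition (SEC) at the photon sphere. The five constants replace the Schwarzschild values $2$, $3$, $2.598$, $5.196$ and $1$, and none of them can be improved. The upper bounds on the horizon and on the shadow extend to rotating solutions.

The paper is organized as follows. In Section 2 we describe the models and derive a comparison inequality for the metric. In Section 3 we turn thermodynamic stability into a bound on the horizon. Section 4 deals with shadows, photon orbits and QNMs. In Section 5 we prove optimality, and in Section 6 we apply the results to known models and to Sgr A\*. We conclude in Section 7. We use units $G=c=\hbar=1$.

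## 2 Black holes sourced by anisotropic fluids

The static models of Ref. [3] have $-g_{tt}=g^{rr}=A(r)=1-2m(r)/r$, with

$$
m(r)=Mf(y),\qquad y=r/\ell,\qquad f(\infty)=1 . \tag{2}
$$

A dS core corresponds to $f\propto y^3$ at small $y$. We treat these models together with their standard rotating extension [15],

$$
ds^2=-\frac{\Delta}{\Sigma}\left(dt-a\sin^2\theta\,d\phi\right)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right]^2 , \tag{3}
$$

where $\Sigma=r^2+a^2\cos^2\theta$, $\Delta=r^2+a^2-2r\,m(r)$ and $a=J/M$. We take $|a|<M$. The event horizon $r_H$ is the largest zero of $\Delta$. Only the region $r\ge r_H$, where $m$ is assumed to be $C^2$, enters the bounds.

### 2.1 Equation of state and energy conditions

The source of the metric (3) is an anisotropic fluid with [15]

$$
\epsilon=-p_\parallel=\frac{r^2m'}{4\pi\Sigma^2},\qquad p_\perp=\epsilon-\frac{rm''+2m'}{8\pi\Sigma}. \tag{4}
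$$

Our only assumption on the profile is that, for some constant $w>1/2$,

$$
m'\ge0,\qquad rm''+2w\,m'\ge0\qquad\text{for } r\ge r_H . \tag{5}
$$

This means $\epsilon\ge0$ and $p_\perp\le w\epsilon$, evaluated on the equatorial plane if $a\neq0$. The DEC implies Eq. (5) with $w=1$.

Let $k\equiv2w-1>0$. Equation (5) states that $q(r)\equiv2r^{k+1}m'$ is non-negative and non-decreasing. Hence

$$
M-m(r)=\frac12\int_r^\infty\frac{q(s)}{s^{k+1}}\,ds\ \ge\ \frac{r\,m'(r)}{k}. \tag{6}
$$

Equivalently, $r^k(M-m)$ is non-decreasing.

At the horizon we define $x_H\equiv2m'(r_H)$ and $z\equiv a^2/r_H^2$. Since $2m(r_H)=r_H(1+z)$, we have

$$
\Delta'(r_H)=r_HD,\qquad D\equiv1-z-x_H\ge0 . \tag{7}
$$

Evaluating Eq. (6) at the horizon gives

$$
0\le x_H\le\bar x(r_H),\qquad \bar x(r)\equiv k\left(\frac{2M}{r}-1-\frac{a^2}{r^2}\right). \tag{8}
$$

Equations (7) and (8) imply $|a|\le r_H\le r_K$, where $r_K=M+\sqrt{M^2-a^2}$ is the Kerr horizon. On this interval $\bar x$ is non-negative and strictly decreasing, because $\bar x'=2k(a^2-Mr)/r^3$.

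### 2.2 Comparison with a reference geometry

Suppose we know a radius $\bar r$ such that

$$
r_H\le\bar r<r_K,\qquad \bar x(\bar r)\le1-a^2/\bar r^2 . \tag{9}
$$

We associate with it a *reference geometry*, namely the metric (3) with the same $M$ and $a$ and with mass function

$$
\bar m(r)=M-\frac{c}{r^k},\qquad c=\frac{\bar r^{\,k+1}\,\bar x(\bar r)}{2k}>0 . \tag{10}
$$

This is a Kiselev-type solution [16], which saturates the second inequality in Eq. (5). For $w=1$ it is the Kerr–Newman metric with $Q^2=2c$.

The choice of $c$ gives $\bar\Delta(\bar r)=0$ and $2\bar m'(\bar r)=\bar x(\bar r)$. By Eqs. (7) and (9), $\bar\Delta'(\bar r)\ge0$. The function $\bar\Delta/r=r+a^2/r-2M+2c\,r^{-k}$ is strictly convex, so $\bar r$ is the event horizon of the reference geometry.

Since $\bar r\ge r_H$, the original solution has $\Delta(\bar r)\ge0=\bar\Delta(\bar r)$. This means that $r^k(M-m)\ge c$ at $r=\bar r$. The left-hand side is non-decreasing, and therefore

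$$
\Delta(r)\ge\bar\Delta(r)\qquad\text{for all } r\ge\bar r . \tag{11}
$$

A bound on the horizon radius thus gives a pointwise bound on the exterior metric.

## 3 Black hole thermodynamics

### 3.1 Specific heat and the preferred branch

The Hawking temperature is

$$
T_H=\frac{\Delta'(r_H)}{4\pi(r_H^2+a^2)}=\frac{1-z-x_H}{4\pi r_H(1+z)} . \tag{12}
$$

As in Ref. [3], the specific heat $C=dM/dT_H$ is taken at fixed $\ell$. We also keep $J$ fixed. We call *branch I* the set of black holes with $C>0$, together with the transition points $dT_H/dM=0$ and the extremal solutions $T_H=0$.

In the static case, the state of least free energy $\mathcal F=M-T_HS$ belongs to this branch. This was checked numerically for particular models in Refs. [3, 4], and it follows in general from a standard argument. In the class of Ref. [3], $r_H$ ranges over $[r_c,\infty)$ with $T_H(r_c)=0$, and the entropy obeys $dM=T_HdS$ and $dS/dr_H=4\pi M>0$. Suppose that $T_H$ has negative slope at $r_2$, where it equals $T_0$. Then there is a nearest $r_1<r_2$ with the same temperature, and $T_H>T_0$ in between. It follows that

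$$
\mathcal F(r_2)-\mathcal F(r_1)=\int_{r_1}^{r_2}(T_H-T_0)\,\frac{dS}{dr_H}\,dr_H>0 . \tag{13}
$$

Let us now compute the sign of $C$ for any spin, assuming $D>0$. Writing $\Delta=r^2+J^2/M^2-2Mrf(r/\ell)$, we find at the horizon

$$
M\partial_M\Delta=-r_H^2(1+3z),\qquad M\partial_M\Delta'=r_H(D-2),\qquad M\frac{dr_H}{dM}=\frac{r_H(1+3z)}{D}. \tag{14}
$$

Differentiating the first expression in Eq. (12), we get

$$
\begin{aligned}
\frac{d\ln T_H}{d\ln M}&=\frac{(1+3z)\Delta''}{D^2}+\frac{D-2}{D}-\frac{2}{1+z}\left(\frac{1+3z}{D}-z\right)\\
&=\frac{(1+3z)\left[(1+z)\Delta''+D^2\right]-4(1+2z)D}{(1+z)D^2}.
\end{aligned} \tag{15}
$$

By Eq. (5), $\Delta''(r_H)=2-4m'-2r_Hm''\le2+2(w-1)x_H$. Substituting this and $D=1-z-x_H$ yields

$$
(1+z)D^2\,\frac{d\ln T_H}{d\ln M}\le P(x_H,z), \tag{16}
$$

where

$$
P(x,z)\equiv(1+3z)x^2+\left(2w+4kz+6wz^2\right)x+3z^3+9z^2+5z-1 . \tag{17}
$$

All coefficients of $P$ other than the constant term are positive. Hence $P$ is strictly increasing in both arguments for $x,z\ge0$. On the extremal line $D=0$, with $0\le z\le1$, we have

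$$
P(1-z,z)=2(1+z)(1+3z)\left[z+w(1-z)\right]>0 . \tag{18}
$$

Every black hole of branch I therefore satisfies $P(x_H,z)\ge0$.

### 3.2 Phase transition and size of the horizon

Consider $g(r)\equiv P(\bar x(r),a^2/r^2)$ for $|a|\le r\le r_K$. It is strictly decreasing, and it is positive at $r=|a|$ (as $r\to0$ if $a=0$). At the other end,

$$
g(r_K)=(1+z_K)(3z_K^2+6z_K-1),\qquad z_K=a^2/r_K^2 .
$$

Since $a^2/M^2=4z_K/(1+z_K)^2$, this value is negative exactly when

$$
a^2<(2\sqrt3-3)M^2,\qquad\text{i.e.}\quad |a|/M\lesssim0.681 . \tag{19}
$$

In this range $g$ has a unique zero $r_*<r_K$, which depends only on $M$, $a$ and $w$. On branch I, Eq. (8) gives $g(r_H)\ge P(x_H,z)\ge0$. We conclude that

$$
r_H\le r_* . \tag{20}
$$

Moreover, $g(r_*)=0$ and Eq. (18) imply $\bar x(r_*)<1-a^2/r_*^2$. Thus Eq. (9) is satisfied, and **the comparison (11) holds with $\bar r=r_*$ for every black hole of branch I obeying Eqs. (5) and (19).**

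The restriction (19) cannot be removed. Its boundary is the Davies point [17], beyond which the Kerr solution itself has $C>0$.

For $a=0$ we have $P=x^2+2wx-1$, and the result is explicit:

$$
x_H\ge x_*\equiv\sqrt{1+w^2}-w,\qquad r_H\le r_*=\frac{2kM}{k+x_*}. \tag{21}
$$

Under the DEC, $x_*=\sqrt2-1$ and $r_*=\sqrt2M$. The horizon area is then at most half the Schwarzschild one, and a fraction of at least $1-1/\sqrt2\simeq29\%$ of the mass lies outside the horizon. This gives a profile-independent meaning to the statement that the preferred black holes have horizon-scale hair.

One may prefer to fix the dS length instead of $\ell$, so that $\ell\propto M^{1/3}$ [3]. For $a=0$, $\ell T_H$ depends only on $M/\ell$, and $d\ln T_H/d\ln M$ becomes $-\frac13+\frac23(d\ln T_H/d\ln M)_\ell$. Stability in this sense implies stability at fixed $\ell$, so the static bounds remain valid.

### 3.3 Fixed temperature and extremal limit

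A second bound involves no choice of ensemble and holds for all spins. Equations (8) and (12) give

$$
T_H\ge\bar T(r_H),\qquad \bar T(r)\equiv\frac{1-a^2/r^2-\bar x(r)}{4\pi r\,(1+a^2/r^2)} . \tag{22}
$$

Suppose that the black hole is colder than the Kerr one with the same $M$ and $J$, i.e. $T_H<\bar T(r_K)$. By continuity, $\bar T(r)=T_H$ has a largest root $r_T$ below $r_K$, and $r_H\le r_T$. Since $T_H\ge0$, Eq. (9) holds with $\bar r=r_T$. Hence **the comparison (11) also holds with a reference geometry having the same mass, spin and temperature.**

For static extremal solutions we get $r_H\le2kM/(k+1)$, so that $r_H\le M$ under the DEC. The opposite inequality is stated in Ref. [10] for metrics which are analytic at infinity and obey the DEC. It cannot hold in general, since the extremal Fan–Wang solution has both properties and $r_H=16M/27$ [4, 5].

## 4 Null geodesics, photon orbits and quasi-normal modes

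### 4.1 The shadow

Null geodesics of the metric (3) are separable for any $m(r)$ [18]. Consider a ray of unit energy which reaches a distant observer at inclination $\theta_0$, with the usual celestial coordinates $(X,Y)$. Its radial motion obeys $\Sigma^2\dot r^2=\mathcal R(r)$, where

$$
\mathcal R(r)=\left(r^2+a^2+aX\sin\theta_0\right)^2-K\Delta(r),\qquad K=Y^2+(X+a\sin\theta_0)^2\ge0 . \tag{23}
$$

The shadow $\mathcal S$ is the set of points $(X,Y)$ for which $\mathcal R>0$ at all $r>r_H$.

By Eq. (11), $\bar{\mathcal R}\ge\mathcal R$ for $r\ge\bar r$. A ray with no turning point in the original geometry therefore has none in the reference geometry. At every inclination,

$$
\mathcal S\subseteq\bar{\mathcal S}. \tag{24}
$$

This inclusion leaves a finite gap from the Kerr shadow. On the closure of $\bar{\mathcal S}$ we have $\bar{\mathcal R}\ge0$ for $r\ge\bar r$. If $K>0$, then $\mathcal R_{\rm Kerr}=\bar{\mathcal R}+2cKr^{1-k}>0$ on $[r_K,\infty)$. If $K=0$, then $\mathcal R_{\rm Kerr}=(r^2+a^2\cos^2\theta_0)^2>0$. Since $\mathcal R_{\rm Kerr}\sim r^4$ at infinity, positivity persists under small changes of $(X,Y)$. The closure of $\bar{\mathcal S}$ is thus a compact subset of the interior of the Kerr shadow.

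Equation (24) with $\bar r=r_*$ is our main result: the shadows of all black holes of branch I, with given $M$, $J$ and $w$ in the range (19), lie in one region which is strictly smaller than the Kerr shadow. For example, $w=1$ and $a=M/2$ give $r_*\simeq1.59M$. The radius of the shadow seen along the axis, $\min_r (r^2+a^2)/\sqrt\Delta$, is then at most $4.72M$, against $5.12M$ for Kerr.

With $\bar r=r_T$ and $w=1$, Eq. (24) states that, below the Kerr temperature, Kerr–Newman casts the largest shadow at given $M$, $J$ and $T_H$. At extremality $\bar\Delta=(r-M)^2$, and the radius seen along the axis is at most $2M+2\sqrt{M^2+a^2}$. In particular, $b\le4M$ for static extremal solutions.

### 4.2 Static black holes

In the rest of this section we set $a=0$ and consider branch I. The shadow is a disk with $b^{-2}=\max_{r>r_H}A/r^2$. The reference metric function is

$$
A_*(r)=1-\left(1+\frac{x_*}{k}\right)s+\frac{x_*}{k}\,s^{k+1},\qquad s=\frac{r_*}{r}. \tag{25}
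$$

Let $r_m^*$ be the position of the maximum of $A_*/r^2$, and $b_*$ the corresponding shadow radius. The value of $s$ at the maximum solves

$$
2k-3(k+x_*)s+(k+3)x_*s^{k+1}=0 . \tag{26}
$$

Equation (24) gives $b\le b_*$. To bound $b$ from below, we integrate $q(r)\ge x_*r_H^{k+1}$ outwards from the horizon and get

$$
2m(r)\ge r_H+\frac{x_*r_H}{k}\left[1-\left(\frac{r_H}{r}\right)^k\right].
$$

This is equivalent to $A(r)\le A_*(r\,r_*/r_H)$. Maximizing $A/r^2$, we obtain

$$
\frac{b_*}{r_*}\,r_H\le b\le b_* . \tag{27}
$$

Under the DEC the reference geometry is RN with $Q^2=2(\sqrt2-1)M^2$, so that

$$
r_m^*=\frac{3+\sqrt{25-16\sqrt2}}{2}\,M\simeq2.270M,\qquad b_*=\sqrt{\frac{2(r_m^*)^3}{r_m^*-M}}\simeq4.292M . \tag{28}
$$

### 4.3 Quasi-normal modes in the eikonal approximation

As in Ref. [3], we use the eikonal frequencies of a test scalar field [19],

$$
\omega_R+i\omega_I=l\,\Omega-i\left(n+\tfrac12\right)\lambda,\qquad \Omega^2=\frac{A}{r^2},\qquad \lambda^2=\Omega^2\left(A-\frac{r^2A''}{2}\right), \tag{29}
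$$

evaluated at a maximum $r_m$ of $A/r^2$. At the highest maximum $\Omega=1/b$, and therefore

$$
\omega_R\ge l/b_* . \tag{30}
$$

For the damping, Eq. (4) gives the known identity [12]

$$
\lambda^2/\Omega^2=1-8\pi r_m^2(\epsilon+p_\perp). \tag{31}
$$

We therefore need a lower bound on the density at the photon sphere. Define

$$
u=\frac{2m}{r},\qquad x=2m'=8\pi r^2\epsilon,\qquad \mu=r\left(u+\frac xk\right),\qquad Z=\frac{x}{(u+x/k)^{k+1}}=\frac{q}{\mu^{k+1}} .
$$

Then $rA'=u-x$ and $\mu'=q'/(kr^k)$, while Eq. (6) reads $\mu\le2M$. Differentiating $Z$ gives

$$
Z'=\frac{q'\,r^2A'}{\mu^{k+2}}, \tag{32}
$$

so $Z$ is non-decreasing wherever $A'\ge0$.

At the horizon, $Z=h(x_H)$ with $h(x)\equiv x/(1+x/k)^{k+1}$. Since $h$ increases on $[0,1]$, we have $Z(r_H)\ge h(x_*)$. At an exterior zero of $A'$, if there is one, $x=u<1$ and $Z=u^{-k}h(1)\ge h(x_*)$.

At a photon sphere $rA'=2A>0$. Moving inwards from it, $Z$ does not increase until we meet either a zero of $A'$ or the horizon. In both cases we find $Z(r_m)\ge h(x_*)$.

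The photon-sphere condition also gives $3u=2+x$. Writing $x_m=x(r_m)$, we have

$$
Z(r_m)=H(x_m),\qquad H(x)\equiv\frac{x}{(2/3+\beta x)^{k+1}},\qquad\beta=\frac13+\frac1k . \tag{33}
$$

The function $H$ is strictly increasing for $0\le x\le2/(k+3)=1/(1+w)$. In the reference geometry $Z\equiv h(x_*)$. Its value $x_m^*=x_*(r_*/r_m^*)^{k+1}$ lies in the increasing range of $H$, by Eq. (31) with $p_\perp=w\epsilon$ and $\lambda^2\ge0$. Hence $H(x_m)\ge H(x_m^*)$ implies, for every photon sphere,

$$
x_m\ge x_m^*,\qquad r_m=\frac{\mu(r_m)}{2/3+\beta x_m}\le\frac{2M}{2/3+\beta x_m^*}=r_m^*<3M . \tag{34}
$$

If the SEC holds at $r_m$, then $p_\perp\ge0$ there, and Eq. (31) yields

$$
\lambda/\Omega\le\sqrt{1-x_m^*}. \tag{35}
$$

Under the DEC, $x_m^*\simeq0.1607$. This completes the derivation of Eq. (1). The frequency $\omega_R$ exceeds the Schwarzschild one by at least 21%, and the quality factor $\omega_R/(2|\omega_I|)$ by at least 9%. The second statement does not involve the mass.

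## 5 An optimal model

We now show that non-singular models saturate the bounds. Fix $y_1$ with $1<y_1<3^{1/(k+3)}$. Take a smooth function $0\le\chi\le1$, with $\chi=0$ for $y\le1$ and $\chi=1$ for $y\ge y_1$, and set

$$
\rho(y)=\exp\left[-(k+3)\int_1^y\chi(t)\,\frac{dt}{t}\right],\qquad f(y)=N\int_0^yt^2\rho(t)\,dt , \tag{36}
$$

where $N$ is fixed by $f(\infty)=1$.

The static solution is smooth, and it is exactly dS for $y\le1$. It has $p_\perp/\epsilon=-1+(1+w)\chi\in[-1,w]$. It thus satisfies Eq. (5) and the weak energy condition everywhere, and the DEC everywhere if $w=1$.

For $y\ge y_1$ we have $f=1-c_0y^{-k}$, with $c_0>0$. For $y\le y_1$, the inequality $\rho\le1$ gives

$$
\frac{yf'}{f}\ge3\rho(y)\ge3y_1^{-(k+3)}>1 . \tag{37}
$$

Hence $f/y$ has a single critical point, a maximum at $y_c=[(k+1)c_0]^{1/k}>y_1$, and the static solution has at most two horizons. Along the static family, $x_H=kc_0/(y_H^k-c_0)$ decreases monotonically and Eq. (16) is an equality, so the temperature has a single maximum. Up to a rescaling of $\ell$, the model satisfies the four conditions which define the class of Ref. [3].

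Now take any reference geometry (10), static or rotating, and choose $\ell$ such that $Mc_0\ell^k=c$. Then $m=\bar m$ for $r\ge\ell y_1$. At the reference horizon, Eq. (9) gives

$$
\frac{\bar r\,\bar m'}{\bar m}=\frac{\bar x(\bar r)}{1+a^2/\bar r^2}\le1 ,
$$

which is equivalent to $\bar r\ge\ell y_c$. The exterior of the model therefore coincides with the reference exterior. For $\bar r=r_*$, the black hole sits exactly at the phase transition and saturates Eqs. (20), (24), (27), (30) and (34). Slightly smaller horizon radii give $C>0$. For $\bar r=r_T$, it saturates the bound of Section 3.3.

Equation (35) is optimal as well. Start from a static solution of this model with $C>0$, close to the transition. Lower $\chi$ smoothly in a thin exterior layer, down to the value $1/(1+w)$ at its center, where $p_\perp=0$. As the width goes to zero, $m$ and $m'$ converge uniformly to their original values, and the black hole remains on branch I. The function $3u-x-2$ changes sign at the original photon sphere, so by continuity the layer can be centered on a photon sphere of the deformed solution. There $\lambda^2/\Omega^2=1-x_m$, which is arbitrarily close to $1-x_m^*$.

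Finally, a limit on $p_\perp/\epsilon$ is necessary. For the extremal static solution of Eq. (36), $r_H=2kM/(k+1)$ and $0<A-(1-2M/r)\le1/k$ outside the horizon. Hence $b\to3\sqrt3M$ as $w\to\infty$. In the unrestricted class of Ref. [3], even extremal black holes obeying the weak energy condition can reproduce the Schwarzschild shadow to any accuracy. Appendix A shows that the equation of state $p_\parallel=-\epsilon$ cannot be dropped either.

## 6 Applications

### 6.1 The Fan–Wang, Bardeen and Hayward black holes

The profiles $f=y^3(1+y^\nu)^{-3/\nu}$ have [5]

$$
\frac{p_\perp}{\epsilon}=\frac{(1+\nu)y^\nu-2}{2(1+y^\nu)}<\frac{1+\nu}{2}. \tag{38}
$$

The Fan–Wang ($\nu=1$), Bardeen ($\nu=2$) and Hayward ($\nu=3$) models thus correspond to $w=1$, $3/2$ and $2$. The table gives the static upper bounds, which hold for every profile with the same $w$. They follow from Eqs. (21), (25) and (26), with $x_*$ replaced by $1$ in the last column.

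| $w$ | $r_H/M$ | $r_m/M$ | $b/M$ | $\lambda/\Omega$ | $b/M$ at extremality |
|---|---|---|---|---|---|
| $1$ | 1.41 | 2.27 | 4.29 | 0.916 | 4 |
| $3/2$ | 1.74 | 2.73 | 4.93 | 0.960 | 4.76 |
| $2$ | 1.85 | 2.88 | 5.10 | 0.980 | 5.00 |
| $\infty$ | 2 | 3 | 5.20 | 1 | 5.20 |

As a check, the Hayward model has $x_H=3/(1+y_H^3)$ and $p_\perp/\epsilon=2-x_H$ at the horizon. Equation (15) places the transition at $x_H^2+2(2-x_H)x_H=1$. This gives $y_H^3=5+3\sqrt3$, as found in Ref. [3]. At this point $r_H=\frac23(1+\sqrt3)M\simeq1.82M$, within 2% of the bound.

### 6.2 Mass at finite distance and Sgr A\*

The static bound on the shadow can be written in terms of a mass defined at a finite radius $R$. Let $M_R=m(R)+Rm'(R)/k$, suppose that $R\ge3M_R$, and assume Eq. (5) only for $r_H\le r\le R$.

Replace $m$ beyond $R$ with the function having constant $q=q(R)$. The new solution has total mass $M_R$ and the same event horizon. Its $q$ is non-decreasing and it still has $x_H\ge x_*$, which is all that Eqs. (11) and (21) require. Since $r_m^*<3M_R\le R$, Eq. (11) at $r_m^*$ concerns the original metric. Thus $b\le b_*$ holds with $M$ replaced by $M_R$. This version also applies to the gaussian-core model, for which $p_\perp/\epsilon=y^2-1$ is unbounded at infinity.

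The Keplerian mass measured by a circular orbit at $R$ is $m-Rm'$. It differs from $M_R$ by $(1+1/k)\,4\pi R^3\epsilon(R)$. When this term is negligible at the radii of the stellar orbits, our bounds can be compared with the image of Sgr A\*. For static metrics, Ref. [20] finds

$$
4.55\lesssim b/M\lesssim5.22\quad(1\sigma),\qquad 4.21\lesssim b/M\lesssim5.56\quad(2\sigma). \tag{39}
$$

Under this assumption, every static black hole of branch I which obeys the DEC lies outside the $1\sigma$ interval, and every extremal one lies outside the $2\sigma$ interval. The tension can be reduced by rotation or by violating the DEC, but no other change of profile removes it.

## 7 Conclusions

We have turned the link between thermodynamic stability and observable hair, proposed in Ref. [3], into optimal inequalities valid for arbitrary profiles. Given a limit $w$ on $p_\perp/\epsilon$, a single reference geometry bounds the horizon and the shadow of all black holes on the preferred branch. The result includes rotation, up to the spin at which the Kerr solution itself acquires a positive specific heat. In the static case the same geometry bounds the photon spheres, the eikonal frequencies and their quality factor.

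The link is conditional. Without a limit on the tangential pressure, stability guarantees no deviation of the shadow. With the DEC, the deviation is at least 17% in the static case, so that one measurement can test all such models at once.

We have considered thermodynamic stability only, and our statements on QNMs concern test fields in the eikonal limit. Whether similar bounds hold for low gravitational multipoles, which depend on the response of the fluid [5], remains open.

## A Role of the equation of state

We construct static extremal black holes which obey the DEC, have $p_\parallel\neq-\epsilon$, and whose shadow approaches the Schwarzschild one. For $ds^2=-e^{2\Phi}dt^2+dr^2/(1-u)+r^2(d\theta^2+\sin^2\theta\,d\phi^2)$, the field equations read

$$
8\pi r^2\epsilon=u+ru',\qquad 8\pi r^2p_\parallel=2(1-u)r\Phi'-u,\qquad p_\parallel'+\Phi'(\epsilon+p_\parallel)+\frac2r(p_\parallel-p_\perp)=0 .
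$$

For $r\le2Q$, take the extremal solution of Section 5 with $w=1$, whose exterior is RN with mass and charge equal to $Q$. For $2Q\le r\le R$, take $r\Phi'=1$ and $u=(2+\sigma)/3$, where $\sigma=Q^2/r^2\le1/4$. This region is the analogue for light of an Einstein cluster [21]. Its source is

$$
8\pi r^2\,(\epsilon,\,p_\parallel,\,p_\perp)=\left(\frac{2-\sigma}{3},\ -\sigma,\ \frac{1+\sigma}{3}\right),
$$

which obeys the DEC. For $r\ge R$, take RN with charge $Q$ and mass $M=R[1+2\sigma(R)]/3$.

The functions $u$ and $\Phi'$ are continuous at both junctions, and constant rescalings of $t$ make $\Phi$ continuous, so there are no thin shells. Outside the horizon, $e^{2\Phi}/r^2$ increases up to $r=2Q$, is constant up to $R$, and then decreases. Hence $b^2=3R^2/[1-\sigma(R)]$, and $b/M\to3\sqrt3$ as $R/Q\to\infty$.
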